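\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Quasihyperbolic geodesics in Banach spaces]
{The Banach spaces in which short quasihyperbolic geodesics are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 46B20, 53C60}
\keywords{Quasihyperbolic geodesic, quasihyperbolic ball, Banach space, normed plane}

\begin{abstract}
We determine all real Banach spaces in which Väisälä's uniqueness conjecture for quasihyperbolic geodesics is true. In dimension at least three it is equivalent to his convexity conjecture, and both hold exactly when the moduli of convexity and smoothness are of power type $2$. Thus they hold in every Hilbert space, they force the space to be isomorphic to one, and they fail in $\ell_p^3$ for all $p\neq2$. In dimension two, strict convexity is necessary and sufficient. In every strictly convex normed plane the geodesics of simply connected domains are unique, and the sharp uniqueness constant for arbitrary domains is half the quotient girth of the plane.
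\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a real Banach space with $\dim X\geq2$, let $\Omega\subsetneq X$ be a domain and put $\delta(z)=d(z,\partial\Omega)$. The quasihyperbolic length and the \emph{quasihyperbolic metric} are
\[
l_Q(\gamma)=\int_\gamma\frac{\|dz\|}{\delta(z)}\,,\qquad d_Q(x,y)=\inf l_Q(\gamma)\,,
\]
where $\gamma$ runs over the rectifiable paths from $x$ to $y$ in $\Omega$. A path attaining the infimum is a \emph{geodesic}, and $B_Q(x,r)$ denotes an open ball. The metric goes back to Gehring, Palka and Osgood \cite{GP,GO}. In Banach spaces it is the basis of Väisälä's theory of quasiconformal mappings \cite{V1}. Geodesics always exist if $\dim X<\infty$, but not in general \cite{RT2}.

Much of the work on its local geometry has been directed at four conjectures, see \cite{V2,Lu}. They were posed in $\R^n$, the second and third for $n=2$. We keep Luiro's numbering and read each as a statement about a given space $X$.

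\subsection*{Uniqueness conjecture 1}
There is $c>0$ such that, in every domain of $X$, any two points with $d_Q(x,y)<c$ are joined by exactly one geodesic. We write $c_U(X)$ for the largest such $c$, and $c_U(X)=0$ if there is none.
\subsection*{Uniqueness conjecture 2}
One has $c_U(X)\geq\pi$.
\subsection*{Uniqueness conjecture 3}
Any two points of a simply connected domain of $X$ are joined by exactly one geodesic.
\subsection*{Convexity conjecture}
There is $c>0$ such that, in every domain of $X$, all balls $B_Q(x,r)$ with $r<c$ are convex.

\medskip
The Euclidean problems have been solved. Väisälä \cite{V2} proved the first and the last conjecture in the plane. Luiro \cite{Lu} obtained these two in $\R^n$ and the other two in $\R^2$. Herron \cite{He} showed that the universal cover of a plane domain is CAT(0), see also \cite{HM}. Recently Ikonen and Pandey \cite{IP} showed that every domain in $\R^n$ is CAT(2).

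Such curvature bounds are impossible for any other norm, because $(\Omega,d_Q)$ is infinitesimally isometric to $X$. The positive results in Banach spaces have concerned convex domains \cite{MV,RT1,RT2}. Rasila and Talponen \cite[Sections 5 and 6]{RT1} asked about a critical radius of convexity in other domains. They obtained a partial result for $X\setminus\{0\}$ when the moduli of convexity and smoothness of $X$ are both of power type $2$. By \cite{BCL}, this hypothesis means that for some $K\geq1$
\begin{equation}\label{PK}
\frac{\|h\|^2}{K}\leq\frac{\|x+h\|^2+\|x-h\|^2}{2}-\|x\|^2\leq K\|h\|^2\quad\text{for all }x,h\in X.
\end{equation}
Our first main result says that, from dimension three on, this is the exact condition.

\begin{theorem}\label{ncase}
If $3\leq\dim X\leq\infty$, the following are equivalent:
\begin{enumerate}
\item Uniqueness conjecture 1 holds in $X$;
\item the Convexity conjecture holds in $X$;
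\item $X$ satisfies \eqref{PK} for some $K$.
\end{enumerate}
In any dimension, \eqref{PK} implies both conjectures with $c=1/(6K)$, and the balls are then strictly convex.
\end{theorem}

In dimension two the answer is quite different. For $X=(\R^2,\|\cdot\|)$ let
\[
\|z\|_\circ=\max_{\|y\|\leq1}\det(z,y)\,,\qquad
\pi_X=\int_0^\pi\frac{d\theta}{\|e_\theta\|\,\|e_\theta\|_\circ}\,,\qquad e_\theta=(\cos\theta,\sin\theta).
\]
The number $2\pi_X$ is Faifman's \emph{quotient girth} of $X$ \cite{Fa}. Bernig \cite{Be} proved that $\pi_X\leq\pi$, with equality only for the Euclidean plane.

\begin{theorem}\label{planecase}
If $\dim X=2$, the following are equivalent:
\begin{enumerate}
\item Uniqueness conjecture 1 holds in $X$;
\item Uniqueness conjecture 3 holds in $X$;
\item $X$ is strictly convex.
\end{enumerate}
In this case $c_U(X)=\pi_X$.
\end{theorem}

No smoothness of the norm is assumed here. For $1<p<\infty$, $p\neq2$, geodesics are thus unique in all simply connected domains of $\ell_p^2$, whereas domains of $\ell_p^3$ contain arbitrarily short pairs of geodesics with common endpoints. The two theorems decide all three uniqueness conjectures in every Banach space.

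\begin{corollary}\label{all}
If Uniqueness conjecture 1 or the Convexity conjecture holds in $X$, then $X$ is isomorphic to a Hilbert space. Uniqueness conjecture 2 holds if and only if $X$ is the Euclidean plane. Uniqueness conjecture 3 holds if and only if $X$ is a strictly convex plane.
\end{corollary}

The one case that we do not decide is the Convexity conjecture for planes that violate \eqref{PK}.

We now describe the proofs. The sufficiency of \eqref{PK} is an adaptation of the average path argument of \cite{Lu}, forms of which appear in \cite{MV,RT1}. The main point of Theorem \ref{ncase} is the necessity. We remove two parallel lines from $X$. Either conjecture forces the line midway between them to be locally a geodesic. This bounds the bending of the unit sphere at one point by its bending at certain other points. After averaging, the Gauss curvature of the unit sphere of each three-dimensional subspace is pinched in a weak sense. A second use of the same bound controls the two principal curvatures separately.

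The proof of Theorem \ref{planecase} occupies Sections \ref{prelim}--\ref{final}. As in \cite{V2,Lu}, we approximate $\Omega$ by domains with discrete boundary, and as in \cite{IP} we smooth the density. In place of a curvature bound we use an explicit solution of the Riccati equation of the punctured plane. These solutions can be glued across Voronoi edges with a gain, whatever the norm. What survives in the limit is that $d_Q(x,\cdot)$ is a convex function of $\log\delta$ on each shortest segment to the boundary. We then cut the region between two geodesics by such segments and show that it can never close up.

\section{The proof of Theorem \ref{ncase}}
A functional $\xi$ \emph{norms} a vector $z\neq0$ if $\|\xi\|=1$ and $\xi(z)=\|z\|$. The estimate
\begin{equation}\label{GP}
d_Q(x,y)\geq\log\Big(1+\frac{\|x-y\|}{\delta(x)}\Big)\geq\log\frac{\delta(y)}{\delta(x)}
\end{equation}
of \cite{GP} holds in every Banach space, since $\delta$ is $1$-Lipschitz.

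\subsection*{Sufficiency}
A space satisfying \eqref{PK} is uniformly convex, hence reflexive. Lipschitz paths in it are therefore the integrals of their derivatives.

\begin{lemma}\label{average}
Assume \eqref{PK} and let $r\leq1/(6K)$. Let $\gamma_0,\gamma_1:[0,1]\to\Omega$ be Lipschitz paths starting at $x$ with $\|\gamma_i'\|\leq r\delta(\gamma_i)$ a.e. Then $\gamma=(\gamma_0+\gamma_1)/2$ lies in $\Omega$ and
\[
l_Q(\gamma)^2\leq r^2-\frac{\max\|\gamma_1-\gamma_0\|^2}{12K\delta(x)^2}\,.
\]
\end{lemma}
\begin{proof}
Let $\delta(x)=1$. By \eqref{GP}, $\|\gamma_i-x\|\leq e^r-1<\frac12$. So $\gamma$ lies in $\Omega$ and $\frac12\leq\delta(\gamma)\leq\frac32$. Put $h=(\gamma_1-\gamma_0)/2$. Applying the upper bound in \eqref{PK} to $\gamma-a$ and taking the infimum over $a\in\partial\Omega$, we get
\[
\tfrac12\big(\delta(\gamma_0)^2+\delta(\gamma_1)^2\big)\leq\delta(\gamma)^2+K\|h\|^2.
\]
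The lower bound now gives $\|\gamma'\|^2\leq r^2\delta(\gamma)^2+Kr^2\|h\|^2-\|h'\|^2/K$. With $I=\int_0^1\|h'\|^2\geq\max\|h\|^2$ we obtain
\[
l_Q(\gamma)^2\leq\int_0^1\frac{\|\gamma'\|^2}{\delta(\gamma)^2}\leq r^2+4Kr^2I-\frac{4I}{9K}\leq r^2-\frac{I}{3K}\,.\qedhere
\]
\end{proof}

Let $d_Q(x,y)<1/(6K)$ and parametrize a minimizing sequence of paths on $[0,1]$ proportionally to $l_Q$. The average of two of them has length at least $d_Q(x,y)$, so the sequence is uniformly Cauchy by the lemma. Its limit is a geodesic, by lower semicontinuity of length, and the lemma shows that there is no other. It also shows that the midpoint of two different points of a closed ball of radius $r<1/(6K)$ lies in the open ball. This proves the last assertion of Theorem \ref{ncase}.

\subsection*{Necessity}
Write
\[
\psi_v(w)=\|v+w\|+\|v-w\|-2\|v\|.
\]
This is an even convex function of $w$ vanishing at $0$. For a three-dimensional subspace $E\subset X$, a unit functional $\xi\in E^*$ and $0<H\leq1$, consider the plane convex body
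\[
S(\xi,H)=\{z\in E:\ \xi(z)=1,\ \|z\|\leq1+H\}.
\]

\begin{lemma}\label{strip}
Let $\dim X\geq3$, let Uniqueness conjecture 1 or the Convexity conjecture hold with constant $c$, and put $A=24/c$. Suppose that $v,w\in\ker\xi$, $\|v\|=1$, and that $S(\xi,H)$ lies in a translate of the strip $[-1,1]w+\R v$. Then $\psi_v(Aw)\geq H$.
\end{lemma}
\begin{proof}
Let $\|z\|_v=d(z,\R v)$. On the plane $\{\xi=1\}$ this seminorm has minimum $1$, and it is at most $1+H$ exactly on $S(\xi,H)+\R v$. Shortening $w$, we may assume that this strip equals $z+[-1,1]w+\R v$. Then $\|z\pm w\|_v=1+H$. By convexity, $\mu:=\|z\|_v\in[1,1+H/2]$.

The set $\Omega=X\setminus(\{z,-z\}+\R v)$ is a domain, because $\dim X\geq3$. It is invariant under $y\mapsto-y$ and under translations along $v$, and $\delta(y)=\min_\pm\|y\pm z\|_v$. Put $k(t)=d_Q(0,tv)\leq t$ and $L=c/2$. We claim that
\[
k(2t)=d_Q(-tv,tv)\geq2k(t)\quad\text{for }0<2t\leq L.
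\]
If there is exactly one geodesic from $-tv$ to $tv$, then $y\mapsto-y$ reverses it, so its midpoint is $0$ and the claim follows. Assume instead the Convexity conjecture, and let $k(2t)/2<r<c$. Some point $y$ has distance less than $r$ from both $tv$ and $-tv$. Then $\pm y\in B_Q(tv,r)$, so $0\in B_Q(tv,r)$ and the claim follows again.

By iteration and \eqref{GP}, $k(L)\geq2^n\log(1+2^{-n}L/\mu)\to L/\mu$. Let $\ell=L/12=1/A$ and take the broken line with vertices $0$, $\ell v+w$, $11\ell v+w$, $12\ell v$. We have $\delta=1+H$ on its middle side and $\delta\geq1$ on the other two. Hence
\[
\frac{12\ell}{1+H/2}\leq2\ell+\ell\psi_v(Aw)+\frac{10\ell}{1+H}\,,
\]
that is, $\psi_v(Aw)\geq\frac{H}{1+H}\big(\frac{12}{2+H}-2\big)\geq H$.
\end{proof}

Any two vectors lie in a three-dimensional subspace, so the next lemma completes the proof of Theorem \ref{ncase}.

\begin{lemma}
If the conclusion of Lemma \ref{strip} holds in a three-dimensional normed space $E$, then $E$ satisfies \eqref{PK} with $K$ depending only on $A$.
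\end{lemma}
\begin{proof}
The letter $C$ denotes positive constants depending only on $A$. By John's theorem we may assume that $E=\R^3$ and $|z|\leq\|z\|\leq2|z|$. For a convex function $F$ on $\R$ we have
\begin{equation}\label{av}
\int_{-\tau}^\tau\big(F(t+\eps)+F(t-\eps)-2F(t)\big)\,dt\leq\eps^2\big(F'(\tau+\eps)-F'(-\tau-\eps)\big),
\end{equation}
with one-sided derivatives, since the integrand equals $\int(\eps-|s-t|)_+\,dF'(s)$.

Fix $\xi$ and $H$. By John's theorem there are a point $z_0$ and a centred ellipse $\mathcal E\subset\ker\xi$ with $z_0+\mathcal E\subset S(\xi,H)\subset z_0+2\mathcal E$. Let its semiaxes be $\alpha e_1$ and $\beta e_2$, where $e_1,e_2$ are orthonormal and $0<\beta\leq\alpha\leq2$. Put $\tau=\beta/\alpha$. We first show that $\alpha$ and $\beta$ are both comparable to $\sqrt H$.

\smallskip\noindent\emph{Part 1: A lower bound for the area.}
Let $|t|\leq\tau$ and $v=e_1+te_2$, so that $1\leq\|v\|\leq4$. Then
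\[
S(\xi,H)\subset z_0+[-4\beta,4\beta]e_2+\R v.
\]
By hypothesis and homogeneity, $\psi_v(\eps e_2)\geq H$ for $\eps=16A\beta\leq C\tau$. Now \eqref{av}, applied to $F(t)=\|e_1+te_2\|$, gives
\begin{equation}\label{lower}
H\leq C\alpha\beta\,\big(F'(C\tau)-F'(-C\tau)\big).
\end{equation}
Since $|F'|\leq2$, we get $H\leq C\alpha\beta$. In particular,
\begin{equation}\label{area}
\operatorname{area}S(\xi,H)\geq H/C\quad\text{for all }\xi\text{ and }H.
\end{equation}

\smallskip\noindent\emph{Part 2: An upper bound for the area.}
Now let $v=z_0/\|z_0\|$. For $y\in\mathcal E$ we have $\psi_{z_0}(y)\leq2H$. As $1\leq\|z_0\|\leq2$, this gives $\psi_v(y/2)\leq2H$, and so $\psi_v(y/6)<H$.

Define $\eta_i(y)=\langle e_i,y-\xi(y)z_0\rangle$ for $i=1,2$. Then $\|\eta_i\|\leq3$ and $\eta_i(v)=0$. Put $G(t)=\|\eta_2+t\eta_1\|$, and for $|t|\leq\tau$ let
\[
\zeta=\frac{\eta_2+t\eta_1}{G(t)}\,,\qquad w=\frac{\alpha}{12A}(e_1-te_2).
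\]
Then $v,w\in\ker\zeta$ and $6Aw\in\mathcal E$, whence $\psi_v(Aw)<H$. By hypothesis $S(\zeta,H)$ lies in no translate of $[-1,1]w+\R v$. So it contains points $z_\pm$ with $\eta_1(z_+-z_-)\geq\alpha/(6A)$. Evaluating $\eta_2+(t\pm\eps)\eta_1$ at $z_\pm$ yields
\[
(1+H)\big(G(t+\eps)+G(t-\eps)\big)\geq2G(t)+\frac{\eps\alpha}{6A}\,.
\]
Take $\eps=84AH/\alpha$. Since $G(t)\leq6$, it follows that $G(t+\eps)+G(t-\eps)-2G(t)\geq H$. By \eqref{av}, $2\tau H\leq6\eps^2$, that is,
\begin{equation}\label{upper}
\alpha\beta\leq CH.
\end{equation}

\smallskip\noindent\emph{Part 3: The eccentricity.}
We show that \eqref{area} excludes corners. The argument is of the kind used by Alexandrov and Caffarelli for the Monge--Ampère equation, cf.\ \cite{Ca}. Suppose that $\xi_0+\eta$ and $\xi_0-\eta$ norm the same vector, with $\eta\neq0$. Then $\|\xi_0\|=1$ and $|\eta(z)|\leq\|z\|-\xi_0(z)$ for all $z$. Complete $\xi_0,\eta$ to a basis by a functional $\zeta$ whose maximum on the face $\Phi=\{\|z\|=\xi_0(z)=1\}$ is $0$. Then $\|\xi_0+t\zeta\|\geq1$. Fix $\eps>0$ and let
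\[
S_t=S\Big(\frac{\xi_0+t\zeta}{\|\xi_0+t\zeta\|},\,\eps t\Big).
\]
For $z\in S_t$ we have $\xi_0(z)+t\zeta(z)\geq1\geq\|z\|-\eps t$, so $|\eta(z)|\leq t(\eps+\zeta(z))$. As $t\downarrow0$ the sets $S_t$ accumulate only on $\Phi$. Hence $\zeta\leq\eps$ on $S_t$ for small $t$, and then $|\zeta|\leq\eps$ and $|\eta|\leq2\eps t$ there. The area of $S_t$ is therefore at most $C'\eps^2t$, with $C'$ independent of $\eps$. For small $\eps$ this contradicts \eqref{area}.

The norms that lie between $|\cdot|$ and $2|\cdot|$ and satisfy \eqref{area} form a compact family, and we have shown that all of them are differentiable outside $0$. When convex functions converge to a differentiable limit, their derivatives converge locally uniformly. So the derivatives of these norms are equicontinuous on the Euclidean unit sphere. But \eqref{lower} and \eqref{upper} give $F'(C\tau)-F'(-C\tau)\geq1/C$. It follows that $\tau\geq1/C$, and so
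\begin{equation}\label{round}
\sqrt H/C\leq\beta\leq\alpha\leq C\sqrt H\quad\text{for all }\xi\text{ and }H.
\end{equation}

\smallskip\noindent\emph{Part 4: Conclusion.}
Let $\xi$ norm the unit vector $y$, and let $\eta(y)=0$ and $\|\eta\|\leq\frac12$. Then $\|\xi+\eta\|\geq1$, so $\xi+\eta$ norms a point $z\in S(\xi,1)$. If $\|z\|=1+H$, then $\|z-y\|\leq C\sqrt H$ by \eqref{round}. Thus
\[
1\leq\|\xi+\eta\|\leq\frac{1+C\|\eta\|\sqrt H}{1+H}\leq1+C\|\eta\|^2.
\]
The restriction of $\eta$ to $\ker\xi$ has norm at least $\|\eta\|/2$. By \eqref{round}, each $S(\xi,H)$ therefore contains points $z_\pm$ with $\eta(z_+-z_-)\geq\|\eta\|\sqrt H/C$. Evaluating $\xi\pm\eta$ at $z_\pm$, with $\sqrt H$ a small multiple of $\|\eta\|$, we get
\[
\|\xi+\eta\|+\|\xi-\eta\|\geq2+\|\eta\|^2/C.
\]

Write an arbitrary $h\in E^*$ as $s\xi+\eta$ with $\eta(y)=0$, and put $\phi(t)=\|\xi+t\eta\|-1$. As $t\to0$,
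\[
\frac{\|\xi+th\|^2+\|\xi-th\|^2}{2}-1=s^2t^2+\phi\Big(\frac{t}{1+st}\Big)+\phi\Big(\frac{-t}{1-st}\Big)+o(t^2).
\]
By the last two estimates and the convexity of $\phi$, this lies between $t^2\|h\|^2/K$ and $Kt^2\|h\|^2$ for small $t$, where $K=K(A)$. By homogeneity the same bounds hold at every point of $E^*$. A continuous function whose upper symmetric second derivative is nonnegative is convex. Applied along lines, this gives \eqref{PK} in $E^*$. The two inequalities in \eqref{PK} are dual to each other \cite{BCL}, so they hold in $E$ as well.
\end{proof}

\section{Preliminaries for the planar case}\label{prelim}
In Sections \ref{prelim}--\ref{mainsec}, $X=(\R^2,\|\cdot\|)$ is strictly convex. Geodesics carry the \emph{canonical parametrization} $\|\gamma'\|=\delta(\gamma)$, and $v=\gamma'/\|\gamma'\|$ is the \emph{direction} of $\gamma$. The words left, right and argument refer to the standard structure of $\R^2$.

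\begin{proposition}\label{sign}
Let $q$ norm the unit vector $v$, and let $0\neq w\in\ker q$. If $\xi$ norms $z=\alpha v+\beta w$ and $\beta>0$, then $\xi(w)>0$.
\end{proposition}
\begin{proof}
By strict convexity $|\alpha|=|q(z)|<\|z\|$. Hence $\beta\xi(w)=\|z\|-\alpha\xi(v)>0$.
\end{proof}

\subsection*{Rays}
A point $a\in\partial\Omega$ with $\|z-a\|=\delta(z)$ is a \emph{foot} of $z\in\Omega$, and the segment $(a,z]$ is then a \emph{ray}. On a ray $\delta=\|\cdot-a\|$. By \eqref{GP}, its closed subsegments are geodesics with canonical parameter $\log\delta$. The end of a subsegment farther from $a$ is its \emph{upper end}. A point $z'\in(a,z)$ has no foot $b\neq a$, since strict convexity would give $\|z-b\|<\|z-z'\|+\|z'-b\|=\delta(z)$.

Where $\delta$ is differentiable, its derivative norms $z-a$. Clarke's generalized gradient $\partial\delta(z)$ is the convex hull of the limits of such derivatives, so
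\begin{equation}\label{grad}
\partial\delta(z)\subset\operatorname{conv}\{\xi:\ \xi\text{ norms }z-a\text{ for some foot }a\text{ of }z\}.
\end{equation}

\subsection*{The Euler equation}
We use the following theorem of Clarke \cite{Cl}. If $\Lambda$ is locally Lipschitz and a Lipschitz path $\gamma$ minimizes $\int\Lambda(\gamma,\gamma')$ with fixed ends, then $(p',p)\in\partial\Lambda(\gamma,\gamma')$ a.e.\ for some absolutely continuous $p$. For a geodesic and $\Lambda(z,h)=\|h\|/\delta(z)$, the product rule gives
\begin{equation}\label{euler}
q:=\delta(\gamma)p\ \text{ norms }\gamma'\quad\text{and}\quad-\delta(\gamma)p'\in\partial\delta(\gamma)\qquad\text{a.e.}
\end{equation}
Thus $q$ is $2$-Lipschitz. A unit functional norms exactly one unit vector, which depends continuously on it. Hence geodesics are $C^1$, and their directions have a common modulus of continuity. For earlier smoothness results, see \cite{RT2,V3}.

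\begin{proposition}\label{turn}
Suppose that no inner point of a geodesic has a foot strictly to the right of its tangent line. Then a continuous argument $\theta$ of its direction is nondecreasing. The symmetric statement holds for the left side.
\end{proposition}
\begin{proof}
Let $\varphi$ be a continuous argument of $q$. It is Lipschitz, and $\theta=\Psi(\varphi)$ for a continuous nondecreasing function $\Psi$. Let $m(s)$ be the length of the interval $\Psi^{-1}(\Psi(s))$. It is positive only at corners of the unit circle.

The vector $w=(-\sin\varphi,\cos\varphi)$ lies in $\ker q$ and points to the left. By \eqref{euler}, $\varphi'=-\xi(w)/|q|$ for some $\xi\in\partial\delta(\gamma)$. Consider the functionals listed in \eqref{grad}. If the foot is strictly on the left, then $\xi(w)<0$ by Proposition \ref{sign}. If it is on the tangent line, then $\xi$ or $-\xi$ norms $v$, so $|\xi(w)|\leq|\xi|\,m(\varphi)$. Therefore $\varphi'\geq-Cm(\varphi)$ a.e.

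Suppose that $t_1<t_2$ and $\theta(t_2)<\theta(t_1)$. Almost every $s\in I=(\varphi(t_2),\varphi(t_1))$ is attained at a time in $(t_1,t_2)$ at which $-Cm(s)\leq\varphi'<0$. The area formula gives $\int_Ids/m(s)\leq C(t_2-t_1)$. But $\Psi$ is continuous and nonconstant on $I$. So either $m=0$ on a subinterval of $I$, or $I$ contains infinitely many nondegenerate level intervals of $\Psi$, each contributing $1$. In both cases the integral diverges, a contradiction.
\end{proof}

\section{Smoothed Voronoi domains}
Let $N$ be a norm on $\R^2$ that is smooth outside $0$ and whose unit circle has positive curvature. Let $\{a_j\}$ be a set whose mutual distances are bounded away from zero and whose distance function is bounded. On $M=\R^2\setminus\{a_j\}$ put
\[
\delta_j=N(\cdot-a_j),\qquad f_j=-\log\delta_j,\qquad V_j=\{f_j>\eta+\max_{i\neq j}f_i\},
\]
where $0<\eta\leq1$. Thus $V_j$ is a slightly shrunken Voronoi cell.

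\begin{lemma}\label{smooth}
For every sufficiently small $\eta$ there is a smooth function $f$ on $M$, with $|f-\max_jf_j|\leq\eta$, that has the following property. Give the universal cover of $M$ the length element $e^fN(dz)$, and let $u$ be the distance from a point $o$ of the cover. If a segment $J\subset V_j$ lies on a half-line from $a_j$, then $u$ is a convex function of $\log\delta_j$ on every lift of $J$ that avoids $o$.
\end{lemma}
\begin{proof}
\emph{Part 1: The second variation.}
For $N(v)=1$ put $q=dN(v)$, define $w$ by $q=\det(\cdot,w)$, and let $\kappa=D^2N(v)(w,w)>0$. Every vector $h$ equals $q(h)v+\det(v,h)w$. For a smooth function $f$ we write $f_v=df(v)$, $f_{vw}=D^2f(v,w)$, and so on.

In this proof a geodesic means a solution of the Euler equation $\frac{d}{dt}(e^fq)=e^fdf$, parametrized by $N$-arclength and with velocity $v$. The equation gives
\begin{equation}\label{flow}
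\dot q=f_w\det(v,\cdot),\qquad\dot w=-f_wv,\qquad\dot v=f_ww/\kappa.
\end{equation}
For a variation field $Y=yw$ we have $\dot Y=\dot yw-yf_wv$. The second variation of length is therefore
\[
I(y)=\int_0^Te^f\big(\kappa\dot y^2+(f_{ww}-f_w^2)y^2\big)\,dt.
\]
Let $\beta(z,v)$ be a smooth function, and let $\beta'$ be its derivative with respect to $v$ in the direction $w/\kappa$. Along geodesics $\dot\beta=d_z\beta(v)+f_w\beta'$. Put
\[
R(f,\beta)=f_{ww}-d_z\beta(v)-\big(f_w^2+f_w\beta'+f_v\beta+\beta^2/\kappa\big).
\]
Completing the square, we obtain
\begin{equation}\label{index}
I(y)=\big[e^f\beta y^2\big]_0^T+\int_0^Te^f\big(\kappa(\dot y-\beta y/\kappa)^2+R(f,\beta)y^2\big)\,dt.
\end{equation}
We shall construct $f$ and $\beta$ with $R(f,\beta)\geq0$.

\smallskip\noindent\emph{Part 2: One puncture.}
Write $z-a_j=C_jv+S_jw$ and set
\[
h_j=-\frac{(f_j)_w}{S_j}\,,\qquad\beta_j=C_jh_j.
\]
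The numerator vanishes where $S_j=0$, so $h_j$ extends smoothly there, with value $D^2N(z-a_j)(w,w)/\delta_j>0$. Elsewhere $h_j>0$ by Proposition \ref{sign}. We claim that
\begin{equation}\label{one}
R(f_j,\beta_j)=0.
\end{equation}
Drop the index $j$. By continuity we may assume $S\neq0$. Homogeneity gives
\begin{equation}\label{hom}
Cf_v+Sf_w=-1,\qquad Cf_{vw}+Sf_{ww}=-f_w.
\end{equation}
By \eqref{flow}, along a geodesic of $e^fN$ we have
\[
\dot C=1+Sf_w=-Cf_v,\qquad\dot S=-Cf_w/\kappa=S\beta/\kappa,\qquad\tfrac{d}{dt}f_w=f_{vw}-f_vf_w.
\]
Differentiating $\beta=-Cf_w/S$ and using the second identity in \eqref{hom}, we find
\[
\dot\beta=-2f_v\beta+f_{ww}+f_w/S-\beta^2/\kappa.
\]
The first identity gives $f_w/S=f_v\beta-f_w^2$, and \eqref{one} follows.

\smallskip\noindent\emph{Part 3: Gluing.}
Let $g(t)=\exp(1-\eta/t)$ for $t>0$ and $g(t)=0$ for $t\leq0$, and let $G(t)=\int_0^tg$. Then $g(\eta)=1$, and $g/\eta\leq g'\leq2/\eta$ on $[0,\eta]$. Define the smooth function $\nu$ on $M$ by $\sum_jg(f_j-\nu)=1$. It satisfies $\max f_j-\eta\leq\nu<\max f_j$. Put
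\[
\lambda_j=g(f_j-\nu),\qquad f=\nu+\sum_jG(f_j-\nu),\qquad\beta=\sum_j\lambda_j\beta_j.
\]
Then $|f-\max f_j|\leq\eta$, and $\lambda_j=1$ on $V_j$. At each point at most $n$ of the $\lambda_j$ are positive, where $n$ does not depend on $\eta$. With $g_j'=g'(f_j-\nu)$, differentiation gives
\[
df=\sum_j\lambda_jdf_j,\qquad d\lambda_j=\sum_i\mu_{ij}(df_j-df_i),\qquad
\mu_{ij}=\frac{g_i'g_j'}{\sum_kg_k'}\geq\frac{\lambda_i\lambda_j}{2n\eta}\,.
\]

The bracket in the definition of $R$ is a quadratic form $P$ in $Z=(f_v,f_w,\beta,\beta')$. We have $Z=\sum\lambda_jZ_j$, where $Z_j$ is formed from $f_j$ and $\beta_j$. Hence \eqref{one} implies
\begin{equation}\label{glue}
R(f,\beta)=\sum_{i<j}\big(\mu_{ij}E_{ij}+\lambda_i\lambda_jP(Z_i-Z_j)\big).
\end{equation}
Here, with $\zeta=df_i-df_j$ and $\omega_j=(z-a_j)/\delta_j$,
\begin{align*}
E_{ij}&=\zeta(w)^2-\zeta(v)(\beta_i-\beta_j)=-h_i\,\zeta(z-a_i)+h_j\,\zeta(z-a_j)\\
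&=h_i\Big(1-\frac{\delta_i}{\delta_j}dN(\omega_j)(\omega_i)\Big)+h_j\Big(1-\frac{\delta_j}{\delta_i}dN(\omega_i)(\omega_j)\Big).
\end{align*}
The second equality uses $\zeta(w)=h_jS_j-h_iS_i$.

Only pairs with $\lambda_i\lambda_j>0$ contribute to \eqref{glue}. For these $|\log(\delta_i/\delta_j)|\leq\eta$. By our assumptions on $\{a_j\}$, both $\delta_i$ and $\delta_j$ then lie in a fixed compact subinterval of $(0,\infty)$. So $P(Z_i-Z_j)$ is bounded and $h_i,h_j$ are bounded away from $0$, uniformly in $\eta$. Since $\delta_i\omega_i-\delta_j\omega_j=a_j-a_i$, also $N(\omega_i-\omega_j)$ is bounded away from $0$ for small $\eta$. Strict convexity of $N$ now gives $E_{ij}\geq c>0$ for all small $\eta$, with $c$ independent of $\eta$. The lower bound for $\mu_{ij}$ shows that $R(f,\beta)\geq0$ once $\eta$ is small enough.

\smallskip\noindent\emph{Part 4: Conclusion.}
By \eqref{index}, $I(y)>0$ for every $y\not\equiv0$ that vanishes at both ends. Thus the Finsler metric $e^fN$ has no conjugate points. It is complete, being comparable to the quasihyperbolic metric of $M$. On a complete simply connected Finsler manifold without conjugate points, each $z\neq o$ is joined to $o$ by a unique geodesic, which depends smoothly on $z$ (the Cartan--Hadamard theorem, see \cite[Chapter 9]{BCS}).

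So $u$ is smooth outside $o$, and $du=e^fq$, where $v$ is the final velocity of this geodesic. The Euler equation says that $D^2u(v,\cdot)=e^fdf$. The geodesics from $o$ to $z+\eps w$ can be parametrized so that their variation field is $yw$, with $y(0)=0$ and $y(T)=1$. Hence $D^2u(w,w)=I(y)\geq e^f\beta$ by \eqref{index}.

Over $V_j$ we have $df=df_j$ and $S\beta=-Cf_w$, where $C=C_j$ and $S=S_j$. The second derivative of $u$ along $J$ with respect to $\log\delta_j$ is
\begin{align*}
D^2u(z-a_j,z-a_j)+du(z-a_j)&\geq e^f(C^2f_v+2CSf_w+S^2\beta+C)\\
&=e^fC(Cf_v+Sf_w+1)=0,
\end{align*}
by \eqref{hom}.
\end{proof}

We return to an arbitrary domain $\Omega$ in the strictly convex plane $X$.

\begin{corollary}\label{convex}
Let $D$ be a Jordan domain with $x\in\bar D\subset\Omega$. Suppose that every point of $\bar D$ is joined to $x$ by a geodesic of $\Omega$ that lies in $\bar D$. Then $d_Q(x,\cdot)$ is a convex function of $\log\delta$ on each closed subsegment $J\subset\bar D$ of a ray.
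\end{corollary}
\begin{proof}
This is clear if $x\in J$, so let $x\notin J$. By continuity we may shorten $J$ at its upper end. Then all points of $J$ have one and the same foot $a$, and no other.

Take finite sets that contain $a$ and increase to a dense subset of $\partial\Omega$. Add to the $n$th set the points of $\mathbb Z^2$ of norm at least $n$, and call the result $A_n$. For large $n$, the set $A_n$ misses $\bar D$, and each point of $J$ is strictly closer to $a$ than to the rest of $A_n$. Choose norms $N_n\to\|\cdot\|$, and then $\eta_n\to0$, so that Lemma \ref{smooth} applies to $A_n$ and $J$ lies in the shrunken cell of $a$. The ratio of the resulting length element to $\|dz\|/\delta$ tends to $1$ uniformly on compact subsets of $\Omega$.

Lift $\bar D$ to the universal cover of $\R^2\setminus A_n$, and let $u_n(z)$ be the distance between the lifts of $x$ and $z\in J$. Put $r=d_Q(x,z)$. A geodesic in $\bar D$ shows that $\limsup u_n(z)\leq r$. On the other hand, every path from $x$ to $z$ has an initial part of quasihyperbolic length at least $r$ in the compact set $\overline{B_Q(x,r)}\subset\Omega$. So $\liminf u_n(z)\geq r$. Thus $d_Q(x,\cdot)$ is on $J$ a limit of convex functions of $\log\delta$.
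\end{proof}

\section{The main lemma}\label{mainsec}
\begin{lemma}\label{major}
If two geodesics $\gamma_1,\gamma_2:[0,r]\to\Omega$ from $x$ to $y\neq x$ meet only at their ends, then the Jordan domain $D$ bounded by them contains a point of $\partial\Omega$.
\end{lemma}
\begin{proof}
Suppose not. Then $\bar D\subset\Omega$. We may assume that $D$ lies to the right of $\gamma_1$ and to the left of $\gamma_2$. Given a geodesic from $x$ to a point of $\bar D$, we can replace its part up to its last point on $\partial D$ by an arc of $\gamma_1$ or $\gamma_2$. So Corollary \ref{convex} applies to $u=d_Q(x,\cdot)$, and likewise to $d_Q(y,\cdot)$.

Call a geodesic from $x$ to $y$ \emph{full}. All full geodesics through a point $z\neq x,y$ have the same direction $v(z)$ there, since switching from one to another gives a geodesic, which is $C^1$. The directions are equicontinuous, so $v(z)$ is continuous in $z$ by the Arzelà--Ascoli theorem. Since $u$ is locally Lipschitz, we also have
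\begin{equation}\label{along}
u(z+\alpha v(z))=u(z)+\alpha/\delta(z)+o(\alpha),
\end{equation}
uniformly for such $z$ away from $x$ and $y$. We shall use the following remark twice.
\begin{itemize}
\item[$(*)$] If a subsegment $[z,z']$ of a ray has its ends on $\partial D$ and $|u(z)-u(z')|=d_Q(z,z')$, then it is part of a full geodesic. Hence it is parallel to $v(z)$ if $z\neq x,y$.
\end{itemize}

\smallskip\noindent\emph{Part 1: Chords.}
Put
\[
W(s,t)=d_Q(\gamma_1(s),\gamma_2(t))-|s-t|\geq0.
\]
Call $J=[\gamma_1(s),\gamma_2(t)]$ a \emph{chord} if it lies in $\bar D$, is contained in a ray, and $W(s,t)>0$. Let $\T$ be the set of these pairs $(s,t)$.

Write the points of a chord $J$ as $a+\rho\omega$, where $a$ is the foot of the ray, $\|\omega\|=1$ and $\rho=\delta$. The functions $u$ and $d_Q(y,\cdot)$ are convex in $\log\rho$. Their sum is at least $r$, with equality at both ends. So the sum is constant, every point of $J$ lies on a full geodesic, and
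\begin{equation}\label{affine}
u(a+\rho\omega)=b+c\log\rho,\qquad|c|<1,\qquad W(s,t)=(1-|c|)\,l_Q(J).
\end{equation}
Since $|c|<1$, a full geodesic meets $J$ at most once. In particular $x,y\notin J$, and $J$ is a crosscut of $D$.

By \eqref{along} and \eqref{affine}, $v(z)\neq\pm\omega$ on $J$. For an inner point $z$ of $J$, define a functional $q$ by $q(v(z))=1$ and $q(\omega)=c$. Then
\[
u(z+\eps\alpha v(z))-u(z-\eps\beta\omega)=\eps\,q(\alpha v(z)+\beta\omega)/\delta(z)+o(\eps).
\]
As $u$ is $1$-Lipschitz for $d_Q$, it follows that $q$ norms $v(z)$. Only two unit functionals take the value $c$ at $\omega$. So the continuous function $v$ takes at most two values on $J$, and therefore \emph{$v$ and $q$ are constant on $J$}. From \eqref{along} and \eqref{affine} we get
\begin{equation}\label{diff}
u(z+h)=u(z)+q(h)/\delta(z)+o(\|h\|)\quad\text{if }z\in J,\ z+h\in J+\R v.
\end{equation}

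Suppose that two chords share a point that is not the upper end of both. That point has only one foot, so their union is a subsegment of a ray. As above, \eqref{affine} holds on the union. It thus meets each $\gamma_i$ only once, and the chords coincide. Different chords therefore do not meet in $D$, and $\T$ is totally ordered by the coordinatewise order. The same is then true of the compact set
\[
\CC=\overline\T\cup\{(0,0),(r,r)\}.
\]
A limit of chords lies in $\bar D$ and in a ray, so $\T=\CC\cap\{W>0\}$.

Let $\theta_i$ be a continuous argument of $\gamma_i'$. For $(s,t)<(s',t')$ in $\CC$ we claim that
\begin{equation}\label{hopf}
\theta_1(s')-\theta_1(s)\leq\theta_2(t')-\theta_2(t).
\end{equation}
By continuity we may assume that both pairs belong to $\T\cup\{(0,0),(r,r)\}$. Apply the theorem of turning tangents to the part of $D$ between them. It says that the left side of \eqref{hopf} minus the right side equals the sum of the exterior angles minus $2\pi$. The two exterior angles at a chord add up to $\pi$, because $v$ is the same at its two ends. (If the chords share an end, the exterior angle there is the sum of their contributions.) An exterior angle at $x$ or $y$ is at most $\pi$. This proves \eqref{hopf}.

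\smallskip\noindent\emph{Part 2: There are no gaps.}
We show that $\T\neq\emptyset$ and that no element of $\T$ has an immediate successor in $\CC$.

Let $(s,t)<(s',t')$ be consecutive in $\CC$. Suppose that a point $z=\gamma_1(\sigma)$ with $s<\sigma<s'$ has a foot $a$ strictly to the right of the tangent line. The segment from $z$ to $a$ enters $D$ and first returns to $\partial D$ at some point $z'$. By $(*)$, $|u(z)-u(z')|<d_Q(z,z')$. So $z'\notin\gamma_1$, and $[z,z']$ is a chord strictly between our two pairs, which is impossible. By Proposition \ref{turn}, $\theta_1$ is nondecreasing on $[s,s']$. In the same way $\theta_2$ is nonincreasing on $[t,t']$. By \eqref{hopf} both are constant. Hence
\[
I_1=\gamma_1([s,s'])\quad\text{and}\quad I_2=\gamma_2([t,t'])
\]
are line segments, one of which may be a point. If $\T$ were empty, this would give $\gamma_1=\gamma_2$. So $\T\neq\emptyset$.

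Now suppose in addition that $(s,t)\in\T$, with chord $J$, direction $v$ and functional $q$. Then $I_1$ and $I_2$ lie on different lines parallel to $v$. So $J'=[\gamma_1(s'),\gamma_2(t')]$ is nondegenerate and not parallel to $v$. By $(*)$ it is a chord. Its direction is again $v$; let $q'$ be its functional.

No inner point of $I_i$ has a foot on the line through $I_i$. Otherwise an end of $I_i$ would be an inner point of a ray parallel to $v$, although it has a foot on the line through $J$ or $J'$. Thus all feet of inner points of $I_1$ are strictly on the left, and those of $I_2$ are strictly on the right.

Let $w\in\ker q$ point to the right. By \eqref{grad} and Proposition \ref{sign}, every inner point $z$ of $I_1$ satisfies
\[
\liminf_{\eps\downarrow0}\frac{\delta(z+\eps w)-\delta(z)}{\eps}\geq\min_{\xi\in\partial\delta(z)}\xi(w)>0.
\]
Both chords leave $\gamma_1$ to the right, so \eqref{diff} applies at both ends of $I_1+\eps w$ for small $\eps>0$. The increment of $u$ along this segment is at most its quasihyperbolic length, that is,
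\[
s'-s+\eps\,\frac{q'(w)}{\delta(\gamma_1(s'))}+o(\eps)\leq\int_s^{s'}\frac{\delta(\gamma_1(\sigma))}{\delta(\gamma_1(\sigma)+\eps w)}\,d\sigma.
\]
Fatou's lemma gives $q'(w)\leq0$, strictly if $s<s'$. The segment $I_2-\eps w$ gives $q'(w)\geq0$, strictly if $t<t'$. This is a contradiction.

\smallskip\noindent\emph{Part 3: Conclusion.}
Identify $\CC$ with a compact subset of $[0,2r]$ by means of $\tau=s+t$. Take $\tau_0\in\T$, and let $\tau_1$ be the first later point of $\CC$ with $W=0$. By Part 2, the whole interval $[\tau_0,\tau_1)$ lies in $\T$. We obtain a contradiction by showing that $W$ is constant on it.

Fix $\tau$ in this interval, with data $J,a,\omega,b,c,v,q$. Primes denote the data at $\tau+\eps$, and $\Delta$ denotes increments. The ends of the chord are Lipschitz in $\tau$, so $\Delta a$, $\Delta\omega$ and $\Delta c$ are $O(\eps)$. Let $z=a+\rho\omega$ be an inner point of $J$ and put $z'=a'+\rho\omega'$. Write $z'-z=\alpha v+\beta\omega'$, where $\alpha,\beta=O(\eps)$. For small $\eps$, both $z'$ and $z+\alpha v=z'-\beta\omega'$ lie on $J'$. By \eqref{along} and \eqref{affine},
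\[
u(z')-u(z)=\frac{\alpha+c'\beta}{\rho}+o(\eps)=\frac{q(z'-z)}{\rho}+o(\eps).
\]
In other words,
\[
\Delta b+\Delta c\,\log\rho=q(\Delta\omega)+q(\Delta a)/\rho+o(\eps).
\]
The functions $1$, $\log\rho$ and $1/\rho$ are linearly independent. Using three values of $\rho$, we get $\Delta c=o(\eps)$ and $q(\Delta a)=o(\eps)$.

We claim that $\Delta a=o(\eps)$. Otherwise $\Delta a/\|\Delta a\|\to h\in\ker q$ along a sequence. Then $\omega=cv+\mu h$ with $\mu\neq0$, and $\|\omega-\mu h\|=|c|<1$. By convexity of the norm, late terms of the sequence satisfy
\[
\|\rho\omega-\Delta a\|<\rho\ \text{ if }\mu>0,\qquad\|\rho\omega'+\Delta a\|<\rho\ \text{ if }\mu<0.
\]
These inequalities say that $\|z-a'\|<\delta(z)$ or $\|z'-a\|<\delta(z')$, and both are impossible.

Thus $a$ and $c$ have derivative zero everywhere on $[\tau_0,\tau_1)$, and they are constant. Finally write $\gamma_2(t)-a=\lambda(\gamma_1(s)-a)$. Both geodesics have direction $v$ at the ends of $J$. Hence the nonzero numbers $\det(v,\gamma_1(s)-a)$ and $\det(v,\gamma_2(t)-a)$, with $v$ held fixed, change by $o(\eps)$. So does their ratio $\lambda$. Therefore $\lambda$ is constant, and so is $W=(1-|c|)\,|\log\lambda|$.
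\end{proof}

\section{The proofs of Theorem \ref{planecase} and Corollary \ref{all}}\label{final}
\begin{proof}[Proof of Theorem \ref{planecase}]
Suppose that $X$ is not strictly convex, so that some $\xi$ norms two different unit vectors $v_1,v_2$. In the half-plane $\{\xi>0\}$ we have $\delta=\xi$. By \eqref{GP}, every broken line with directions $v_1$ and $v_2$ is a geodesic. Small parallelograms show that Uniqueness conjectures 1 and 3 both fail.

Let $X$ be strictly convex. Two geodesics from $x$ to $y$ can meet only at equal parameter values. If they are different, they contain two subarcs that meet only at their ends. By Lemma \ref{major}, these subarcs surround a point of $\partial\Omega$, which we take as the origin. This cannot happen if $\Omega$ is simply connected. In any domain we have $\delta(z)\leq\|z\|$, and so in polar coordinates
\begin{equation}\label{girth}
\frac{\|dz\|}{\delta(z)}\geq\frac{|\det(z,dz)|}{\|z\|\,\|z\|_\circ}=\frac{|d\theta|}{\|e_\theta\|\,\|e_\theta\|_\circ}\,.
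\end{equation}
Hence the two subarcs have total length at least $2\pi_X$, and $d_Q(x,y)\geq\pi_X$. Thus $c_U(X)\geq\pi_X$.

For the sharpness let $\Omega=X\setminus\{0\}$ and $\Gamma=\{\|z\|_\circ=1\}$. Given $z\in\Gamma$, choose a unit vector $v$ with $\det(z,v)=1$. The line $z+\R v=\{\det(\cdot,v)=1\}$ supports $\Gamma$, so equality holds in \eqref{girth} along $\Gamma$. The two halves of $\Gamma$ are therefore geodesics of length $\pi_X$ from $z$ to $-z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
By induction on the number of vectors, \eqref{PK} implies that $X$ has type $2$ and cotype $2$. By Kwapień's theorem \cite{Kw}, such a space is isomorphic to a Hilbert space. So the first assertion follows from Theorem \ref{ncase}.

For planes, the other two assertions follow from Theorem \ref{planecase} and Bernig's inequality. Let $\dim X\geq3$. If $\Omega=-\Omega$ and exactly one geodesic joins $z$ to $-z$, then its midpoint is $0$. Hence Uniqueness conjecture 3 fails in the simply connected domain $X\setminus\{0\}$.

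The same domain and the curve $\Gamma$ above show that $c_U(X)\leq\pi_Y$ for every plane $Y\subset X$. If $c_U(X)\geq\pi$, all these planes are thus Euclidean, and $X$ is a Hilbert space. Consider then, as in \cite{IP}, the domain $X\setminus\{a,-a\}$ with $\|a\|=1$. For $z\perp a$, a semicircle in $a^\perp$ shows that $d_Q(z,-z)<\pi$. If $\|z\|$ is large, then $d_Q(0,z)>\pi$ by \eqref{GP}, so no geodesic from $z$ to $-z$ passes through $0$. This contradicts $c_U(X)\geq\pi$.
\end{proof}

\end{document}
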